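# Simpler Algorithms for All-Pairs Bounded Min-Cuts

Claude

*Autonomous unpublished manuscript*

## Abstract

Abboud et al. (ICALP 2019) showed how to list deterministically the latest cuts of size at most $k$ between all pairs of vertices of a DAG. Their two algorithms take time $2^{O(k^2)}mn$ and $(k\log n)^{4^{k+o(k)}}n^\omega$. We give a short proof of both bounds and improve the second to $(2^k\log n)^{O(k)}n^\omega$. There are two ingredients.

- Being latest is a property of a minimal cut and its target alone, and this property passes to subsets. This yields a single recurrence that serves both algorithms.
- The arcs of each latest cut can be read, one bit at a time, from ordinary Boolean matrix products.

The proof needs no earliest cuts, arc splits or tensor products of codes. We also give short proofs of the other two results of that paper, a lower bound from 4-Clique and a randomized algorithm for vertex capacities.

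## 1 Introduction

Let $G$ be a digraph with $n$ vertices and $m$ arcs of unit capacity. The *$k$-bounded All-Pairs Min-Cut* problem asks for the minimum $s$-$t$ cut value of every pair $s,t$, truncated at $k$. For $k=1$ this is transitive closure, which takes time $O(mn)$ or $O(n^\omega)$, where $\omega$ is the exponent of matrix multiplication. Georgiadis et al. [10] nearly matched these bounds for $k=2$.

Abboud et al. [1] studied general $k$. Their main technical result is a pair of deterministic algorithms for DAGs that output the cuts themselves. The proof develops a structure theory of earliest and latest cuts across a split of the arc set. It encodes families of cuts by tensor powers of superimposed codes, decodes them by recursive slicing, and recovers the latest cuts in a further phase. The tensor powers make the matrix-multiplication algorithm doubly exponential in $k$.

**Related Work.** Building on Cheung, Lau and Leung [6], Akmal and Jin [4] computed the truncated values in arbitrary digraphs in time $\tilde O((kn)^\omega)$, and Akmal [3] simplified the analysis. These algorithms are randomized and do not return cuts. We know of no later proof of the deterministic result of [1].

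### 1.1 Our Contribution

**Deterministic Algorithms.** Our main purpose is to give a simple proof of the following theorem. Latest cuts are defined in Section 2.

**Theorem 1.1.** *Given a DAG and $k\ge1$, all latest $s$-$t$ cuts of size at most $k$, for all pairs $s\ne t$, can be listed deterministically*

*(a) by a combinatorial algorithm in time $2^{O(k^2)}mn$, and*

*(b) in time $(2^k\log n)^{O(k)}\,n^\omega$.*

*The lists include a minimum cut for every pair whose min-cut value is at most $k$.*

Part (a) is [1, Theorem 7.3]. Part (b) implies [1, Theorem 7.9], because $(2^k\log n)^{O(k)}\le(k\log n)^{O(k^2)}$ and the exponent there is about $4^k$. It also extends the range in which the time is $n^{\omega+o(1)}$ from $k=o(\log\log n)$ to $k=o(\sqrt{\log n})$.

| Time | Algorithm | Input | Output | Reference |
|---|---|---|---|---|
| $\tilde O((kn)^\omega)$ | randomized | digraphs | values | [3, 4] |
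| $2^{O(k^2)}mn$ | deterministic | DAGs | cuts | [1], Theorem 1.1(a) |
| $(k\log n)^{4^{k+o(k)}}n^\omega$ | deterministic | DAGs | cuts | [1] |
| $(2^k\log n)^{O(k)}n^\omega$ | deterministic | DAGs | cuts | Theorem 1.1(b) |

The proof is in Sections 6 and 7. Apart from fast matrix multiplication and elementary facts about primes, it imports only the textbook bound of $4^k$ on the number of important cuts, which [1] imports as well.

**The Other Two Results.** Sections 4 and 5 prove the remaining results of [1]. They are independent of the proof of Theorem 1.1.

**Theorem 1.2** ([1, Theorem 1.1]). *Fix $\varepsilon>0$ and $k=k(n)\in[n^{1/2},n]$, and consider $k$-bounded All-Pairs Min-Cut on DAGs with unit vertex capacities. An algorithm with running time $O((n^{\omega-1}k^2)^{1-\varepsilon})$ yields an $O(n^{\omega+1-\delta})$-time algorithm for 4-Clique, for some $\delta=\delta(\varepsilon)>0$. A combinatorial algorithm with running time $O((n^2k^2)^{1-\varepsilon})$ yields a combinatorial $O(n^{4-\delta})$-time algorithm for 4-Clique.*

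**Theorem 1.3** ([1, Theorem 5.2]). *In a digraph with unit vertex capacities and given vertex sets $S,T$, the min-cut values truncated at $k$ of all pairs in $S\times T$ can be computed with high probability in time $O((n+(|S|+|T|)k)^\omega+|S||T|k^\omega)$. For $S=T=V$ this is $O((nk)^\omega)$.*

For Theorem 1.2 we keep the gadget of [1] and shorten its analysis. One argument handles every $k$, with no rerouting of paths and no matrix products. The argument for Theorem 1.3 is classical, and we claim no novelty for it.

## 2 Preliminaries

**Directed graphs.** We write $\delta^+(s)$ for the set of arcs leaving $s$, and $M-e$ for $M\setminus\{e\}$. In a DAG the vertices are numbered $1,\dots,n$ in topological order. We discard isolated vertices, so $n\le 2m$.

Parallel arcs are allowed. Deleting $k$ arcs cannot destroy a bundle of $k+1$ parallel arcs, so we first trim larger bundles to that size, in linear time. Thus $m\le(k+1)n^2$. As in [1], a product of $n\times n$ matrices is charged $O(n^\omega)$ time.

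**Cuts.** An arc set $M$ is an *$s$-$t$ cut* if $G-M$ has no $s$-$t$ path. Let $S_M$ be the set of vertices reachable from $s$ in $G-M$, and $T_M$ the set of vertices that reach $t$ in $G-M$. If $M$ is an inclusion-minimal cut, each of its arcs lies on an $s$-$t$ path that meets $M$ nowhere else. In particular, the tails of its arcs lie in $S_M$.

Vertex cuts avoid $s$ and $t$. If $(s,t)$ is an arc, no vertex cut exists and the value is infinite.

**Definition 2.1** ([1, 14]). A minimal $s$-$t$ cut $M$ is *latest* if no $s$-$t$ cut $N\ne M$ has $|N|\le|M|$ and $T_N\subseteq T_M$. It is *important* if no $s$-$t$ cut $N$ has $|N|\le|M|$ and $S_M\subsetneq S_N$.

**Theorem 2.2** ([7, Theorem 8.36]). *For distinct vertices $s,t$ of a digraph, there are at most $4^k$ important $s$-$t$ cuts of size at most $k$.*

## 3 Overview of the Approach

Fix the target $t$. A latest $s$-$t$ cut must deal with every arc $(s,v)$. It either contains that arc or contains a latest $v$-$t$ cut. So the list for $s$ can be computed from the lists of its out-neighbors, and doing this one arc at a time gives Theorem 1.1(a).

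For part (b) we cannot afford to visit every arc for every target. However, for a *fixed* arc set $Z$, one Boolean matrix product tells us for all $s,t$ whether $Z$ deals with every arc leaving $s$. The answer for a single arc depends on only $2^{O(k)}$ arcs of $Z$. Hence a union of $k$ residue classes modulo a small prime can stand in for an unknown cut. Deleting from one class the arcs whose $j$th bit is zero then reveals the $j$th bit of the cut arc in that class.

**Sources of the ideas.** The recurrence and its evaluation in reverse topological order come from [1, Theorems 6.10 and 7.3]. Closest sets and the exchange argument of Lemma 6.2 are standard in parameterized algorithms [13, 14, 15]; see [5] for their relation to important cuts. Hashing modulo primes is from [8]. Replacing unknown failure sets by a fixed family of larger sets is the idea behind replacement path coverings [12, 16]. Reading indices bit by bit is familiar from group testing and hypergraph learning [2], and bitwise encodings also appear in [1, 10]. The recursion in Section 7.3 is block back-substitution, in the spirit of [9]. Our contribution is to combine these so that the rest of the machinery of [1] is not needed.

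## 4 From 4-Clique to All-Pairs Min-Cut

*Proof of Theorem 1.2.* Let the 4-Clique instance be a simple graph on a set $V$ of $n$ vertices, with adjacency relation $\sim$. Put $k=k(4n)$ and partition $V$ into $g=O(n/k)$ blocks $V_1,\dots,V_g$, each of size less than $k/2$.

The DAG $H$ consists of two copies $B,C$ of $V$, together with a source $s_{v,i}$ and a sink $t_{v,i}$ for each $v\in V$ and $i\le g$. For $b\in B$ and $c\in C$ it has these arcs:

- $b\to c$ if $b\sim c$;
- $s_{a,i}\to b$ if $b\in V_i$ and $a\sim b$, and $s_{a,i}\to c$ if $a\not\sim c$;
- $c\to t_{d,j}$ if $c\in V_j$ and $c\sim d$, and $b\to t_{d,j}$ if $b\not\sim d$.

Let $H_0$ be $H$ without the arcs from $B$ to $C$.

Fix $s=s_{a,i}$ and $t=t_{d,j}$ with $a\sim d$, and let $W$ be the set of middle vertices of two-arc $s$-$t$ paths. It lies in block $i$ of $B$ together with block $j$ of $C$, so $|W|<k$. Every $s$-$t$ vertex cut in either graph contains $W$, and $W$ is a cut in $H_0$. Hence the truncated values in $H$ and $H_0$ differ exactly when $H$ has a path $s,b,c,t$ that avoids $W$. For such a path, $b\notin W$ means $b\sim d$, and $c\notin W$ means $a\sim c$. So the values differ exactly when $a,b,c,d$ form a clique for some $b\in V_i$ and $c\in V_j$.

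Other sources and sinks do not affect the two values. We therefore split the sources into $g$ groups of $n$, do the same with the sinks, and obtain all values from $2g^2$ calls on DAGs with $4n$ vertices. The $O(n^2)$ overhead per call is absorbed, since a call may have to report $\Omega(n^2)$ values. As $k^2\ge n$, the total time under the two hypotheses is, respectively,
$$O\big((n/k)^2(n^{\omega-1}k^2)^{1-\varepsilon}\big)=O(n^{\omega+1-\varepsilon\omega})\quad\text{and}\quad O\big((n/k)^2(n^2k^2)^{1-\varepsilon}\big)=O(n^{4-3\varepsilon}).$$
The reduction itself is combinatorial. ∎

## 5 Vertex Capacities in General Digraphs

We combine the $k$-fold copies of terminals from [1] with the correspondence of Ingleton and Piff [11] between disjoint paths and matchings.

*Proof of Theorem 1.3.* For each $s\in S$, add a set $L_s$ of $k$ new vertices with arcs to the out-neighbors of $s$. For each $t\in T$, add a set $L'_t$ of $k$ new vertices with arcs from the in-neighbors of $t$. Let $n'=n+(|S|+|T|)k$. If $s\ne t$ and $(s,t)$ is not an arc, then by Menger's theorem the truncated value is the maximum number of vertex-disjoint paths from $L_s$ to $L'_t$.

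Let $Q$ be the $n'\times n'$ matrix with distinct indeterminates on the diagonal and at the arcs, and zeros elsewhere. For $X\subseteq L_s$ and $Y\subseteq L'_t$ of equal size, Jacobi's identity for complementary minors gives
$$\det\big(Q^{-1}[X,Y]\big)=\pm\det Q[\overline Y,\overline X]\,/\det Q .$$
The numerator has one monomial for each bijection $\overline Y\to\overline X$ that sends every vertex to itself or to an out-neighbor. These monomials are distinct, so none cancel. Iterating such a bijection from $X$ traces $|X|$ disjoint paths to $Y$. Conversely, such paths define a bijection that fixes all other vertices. Hence the truncated value is the rank of $Q^{-1}[L_s,L'_t]$.

Substitute random elements of a prime field of size $\Theta(n'^4)$. By the Schwartz–Zippel lemma, with probability $1-O(1/n')$, both $\det Q$ and one largest nonzero minor for each pair remain nonzero. Then all the ranks are preserved. One inversion and $|S||T|$ rank computations on $k\times k$ matrices give the stated time. ∎

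## 6 Structure of Cuts

From now on $G$ is a DAG. Fix a target $t$.

**Definition 6.1.** An arc set $M$ *blocks* an arc $e$ if every path that starts with $e$ and ends at $t$ contains an arc of $M$. We write $X\preceq M$ if $M$ blocks every arc of $X$. The set $M$ is *closest* if $M\preceq N$ and $|N|\le|M|$ imply $N=M$.

Every set blocks its own arcs. The relation $\preceq$ is transitive, as one sees by passing to a suffix of the path. For $s\ne t$, the $s$-$t$ cuts are exactly the sets that block $\delta^+(s)$. Note that being closest does not refer to any source.

**Lemma 6.2.** *(a) Every subset of a closest set is closest.*

*(b) Every arc set $M$ is blocked by a closest set of size at most $|M|$.*

*Proof.* (a) Let $M$ be closest, let $C\subseteq M$, and suppose $C\preceq C'$ with $|C'|\le|C|$. The set $(M\setminus C)\cup C'$ blocks $M$ and is no larger than $M$, so it equals $M$. Hence $C\subseteq C'$, and so $C'=C$.

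(b) Among the smallest sets that block $M$, choose $N$ to block as many arcs as possible. Suppose $N\preceq N'$ and $|N'|\le|N|$. Then $N'$ is also a smallest set blocking $M$, and it blocks everything that $N$ blocks. By the choice of $N$ they block the same arcs, so $N'\preceq N$.

Let $e\in N$. The set $N-e$ does not block $e$, since otherwise it would block $M$. So some path that starts with $e$ and ends at $t$ meets $N$ only in $e$. This path contains an arc $f\in N'$, and its suffix from $f$ meets $N$. Therefore $f=e$. This shows $N\subseteq N'$, so $N'=N$. ∎

For an arc set $X$, define
$$\mathcal L(X)=\text{the inclusion-minimal members of }\{M:\ M\text{ is closest},\ |M|\le k,\ X\preceq M\}.$$
By Lemma 6.2(a), no proper subset of a member of $\mathcal L(X)$ blocks $X$. Put $\mathcal L(s)=\mathcal L(\delta^+(s))$ for $s\ne t$, and let $\mathcal L(t)$ be the empty family. When $t$ varies, we write $\mathcal L_t$.

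**Lemma 6.3.** *Let $s\ne t$.*

*(a) $\mathcal L(s)$ is the family of latest $s$-$t$ cuts of size at most $k$. It contains a minimum cut if the min-cut value is at most $k$.*

*(b) $|\mathcal L(X)|\le4^k$ for every $X\subseteq\delta^+(s)$.*

*Proof.* (a) Let $M$ be a minimal $s$-$t$ cut and $N$ any arc set. If $M\preceq N$, then a path to $t$ that avoids $N$ also avoids $M$, so $T_N\subseteq T_M$. Conversely, if $T_N\subseteq T_M$, then the tails of the arcs of $M$ lie outside $T_N$, so $M\preceq N$. Either condition makes $N$ an $s$-$t$ cut. Thus a minimal cut is latest exactly when it is closest, which proves the first claim.

By Lemma 6.2(b), a minimum cut is blocked by a closest set of no larger size. That set is again a minimum cut, which proves the second claim.

(b) Delete the arcs of $\delta^+(s)\setminus X$. No path that starts in $X$ uses them, so every $M\in\mathcal L(X)$ is a minimal $s$-$t$ cut of the remaining graph. Suppose a cut $N$ of that graph has $|N|\le|M|$ and $S_M\subseteq S_N$. The tails of the arcs of $M$ lie in $S_N$, so $M\preceq N$, and hence $N=M$. Thus $M$ is important, and Theorem 2.2 applies. ∎

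For an arc $a=(u,v)$, let
$$\mathcal K(a)=\{\{a\}\}\cup\mathcal L(v).$$
An arc set *covers* $a$ if it contains a member of $\mathcal K(a)$. It covers $X$ if it covers every arc of $X$. Unlike blocking, covering can be checked from one short list.

**Lemma 6.4.** *A set that covers an arc blocks it. A closest set of size at most $k$ that blocks an arc covers it.*

*Proof.* A set $M$ blocks $a=(u,v)$ exactly when $a\in M$, or $v\ne t$ and $M$ blocks $\delta^+(v)$. Both claims now follow from the definition of $\mathcal L(v)$. ∎

## 7 Deterministic Algorithms with Witnesses

Both algorithms process the sources in the order $s=n,n-1,\dots,1$. For each $s$ and $t$ they produce a short list of candidates and then filter it.

**Lemma 7.1** (Filtering). *Let $s\ne t$ and $X\subseteq\delta^+(s)$, and suppose $\mathcal L(v)$ is known for all $v>s$. Let $\mathcal C\supseteq\mathcal L(X)$ be a given family of sets of size at most $k$, each of which blocks $X$. Then $\mathcal L(X)$ can be found in time $2^{O(k^2)}(1+|\mathcal C|^2)$.*

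*Proof.* Discard every candidate that contains an arc with head at most $s$. No member of $\mathcal L(X)$ is lost, because by minimality its arcs lie on paths from $s$. For each remaining candidate $M$, we know $\mathcal K(e)$ for all $e\in M$. Form the at most $(4^k+1)^k$ unions
$$N=\bigcup_{e\in M}C_e,\qquad C_e\in\mathcal K(e).$$
We claim that $M$ fails to be closest exactly when one of these unions has $N\ne M$ and $|N|\le|M|$.

Every union blocks $M$, which gives one direction. For the other, suppose $M$ is not closest. Lemma 6.2(b) gives a closest set $N'\ne M$ with $M\preceq N'$ and $|N'|\le|M|$. By Lemma 6.4, $N'$ contains one of the unions $N$. Then $|N|\le|M|$, and $N\ne M$ because $M\not\subseteq N'$.

Use this test to keep only the closest candidates. The inclusion-minimal ones among them form $\mathcal L(X)$. ∎

### 7.1 The Combinatorial Algorithm

*Proof of Theorem 1.1(a).* For each $t$ and each $s\ne t$ in decreasing order, start from $\mathcal L(\emptyset)=\{\emptyset\}$ and add the arcs of $\delta^+(s)$ one at a time. To pass from $X$ to $X\cup\{a\}$, filter the family
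$$\mathcal C=\{M\cup C:\ M\in\mathcal L(X),\ C\in\mathcal K(a),\ |M\cup C|\le k\}.$$
Every set in $\mathcal C$ blocks $X\cup\{a\}$. A member of $\mathcal L(X\cup\{a\})$ contains some $M\in\mathcal L(X)$ by definition, and some $C\in\mathcal K(a)$ by Lemma 6.4. By minimality it equals $M\cup C$. So Lemma 7.1 applies.

Since $|\mathcal C|\le4^k(4^k+1)$, the cost is $2^{O(k^2)}$ per arc and target. Lemma 6.3(a) shows that the lists are the required ones. ∎

### 7.2 Reading the Cuts from Test Sets

Identify the arcs with distinct $\ell$-bit integers, where $\ell=O(\log(kn))$. Let $U(a)$ be the union of the members of $\mathcal K(a)$, so that $|U(a)|\le k4^k+1$. Whether a set $Z$ covers $a$ depends only on $Z\cap U(a)$.

Put $w=k(k4^k+2)$, and let $\Pi$ consist of the first $w^2\ell$ primes. Every set $W$ of at most $w$ arcs is *separated* by some $p\in\Pi$, meaning that its elements are distinct modulo $p$. Indeed, the product of their positive differences is less than $2^{w^2\ell}$, so it has fewer than $w^2\ell$ prime factors.

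For each $p\in\Pi$, each set $R$ of at most $k$ residues modulo $p$, each $\rho\in R$ and each $0\le j<\ell$, define the *test sets*
$$Z_{p,R}=\{e:\ e\bmod p\in R\},\qquad Z_{p,R}^{\rho,j}=Z_{p,R}\setminus\{e:\ e\bmod p=\rho\text{ and bit }j\text{ of }e\text{ is }0\}.$$
The primes in $\Pi$ are at most $(2^k\log n)^{O(1)}$, so there are $(2^k\log n)^{O(k)}$ test sets. They do not depend on $s$ or $t$.

**Lemma 7.2** (Decoding). *Let $s\ne t$, and suppose $\mathcal L(v)$ is known for all $v>s$. Suppose also that for every test set $Z$ we know the bit $\beta(Z)$, which is $1$ exactly when $Z$ covers $\delta^+(s)$. Then $\mathcal L(s)$ can be found in time $(2^k\log n)^{O(k)}$.*

*Proof.* For every $p$ and $R$, form the candidate
$$M_{p,R}=\Big\{\sum_{j<\ell}2^j\,\beta\big(Z_{p,R}^{\rho,j}\big):\ \rho\in R\Big\},$$
and discard it if one of its elements is not an arc.

*Every $M\in\mathcal L(s)$ is a candidate.* By Lemma 6.4, $M$ covers $\delta^+(s)$. For each $e\in M$, the set $M-e$ does not block $\delta^+(s)$, so it fails to cover some arc $a_e\in\delta^+(s)$. Choose $p\in\Pi$ that separates
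$$W=M\cup\bigcup_{e\in M}U(a_e),$$
and let $R=M\bmod p$. For $e\in M$ and $\rho=e\bmod p$, we have
$$Z_{p,R}^{\rho,j}\cap W=\begin{cases}M&\text{if bit }j\text{ of }e\text{ is }1,\\ M-e&\text{if bit }j\text{ of }e\text{ is }0.\end{cases}$$
In the first case the test set covers $\delta^+(s)$. In the second it fails to cover $a_e$, since $U(a_e)\subseteq W$. So $\beta(Z_{p,R}^{\rho,j})$ is bit $j$ of $e$, and $M_{p,R}=M$.

*Candidates can be verified.* We claim that a set $M$ of at most $k$ arcs covers $\delta^+(s)$ exactly when $\beta(Z_{p,\,M\bmod p})=1$ for all $p\in\Pi$. These test sets contain $M$, which gives one direction. Conversely, suppose $M$ fails to cover some $a\in\delta^+(s)$, and choose $p$ that separates $M\cup U(a)$. Then $Z_{p,\,M\bmod p}$ agrees with $M$ on $U(a)$, so it also fails to cover $a$.

Keep the candidates that cover $\delta^+(s)$. They all block $\delta^+(s)$, and they include $\mathcal L(s)$. Lemma 7.1 completes the computation within the stated time. ∎

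### 7.3 The Matrix-Multiplication Algorithm

*Proof of Theorem 1.1(b).* Pad $G$ with isolated vertices so that $n$ is a power of two. For each test set $Z$, let $A_Z$ be the Boolean adjacency matrix of $G-Z$. Define $B_Z[v,t]=1$ exactly when $Z$ contains no member of $\mathcal L_t(v)$. By the definition of covering, the Boolean product satisfies
$$(A_ZB_Z)[s,t]=0\iff Z\text{ covers }\delta^+(s)\text{ with respect to }t.$$
Thus row $s$ of these products supplies the bits for Lemma 7.2. The resulting lists in turn determine row $s$ of every $B_Z$.

Each $A_Z$ is strictly upper triangular, so the rows can be computed from the bottom up. Initialize a matrix $D_Z=0$ for each $Z$, and call the following procedure on the interval $V=\{1,\dots,n\}$.

> **Solve**$(I)$:
>
> If $I=\{s\}$, compute $\mathcal L_t(s)$ for every $t\ne s$ by Lemma 7.2, using $\beta(Z)=1-D_Z[s,t]$. Then fill in row $s$ of every $B_Z$.
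>
> Otherwise, let $I_1$ and $I_2$ be the first and second halves of $I$.
> 1. Call **Solve**$(I_2)$.
> 2. For every $Z$, set $D_Z[I_1,V]\leftarrow D_Z[I_1,V]\vee A_Z[I_1,I_2]\,B_Z[I_2,V]$.
> 3. Call **Solve**$(I_1)$.

The rows are completed in decreasing order. Each pair $s<v$ is split by exactly one call. That call adds the terms $A_Z[s,v]\wedge B_Z[v,t]$ to $D_Z$ after row $v$ is completed and before row $s$ is decoded. By induction, when row $s$ is decoded, it is the same in $D_Z$ as in $A_ZB_Z$. Hence all lists are correct.

There are $n/(2b)$ calls with $|I_1|=b$. For each test set, each such call performs $n/b$ products of $b\times b$ matrices. One level of the recursion therefore costs $O((n/b)^2b^\omega)=O(n^\omega)$ per test set. Summing over the $\log n$ levels and all test sets gives $(2^k\log n)^{O(k)}n^\omega$. Building the matrices and decoding take a further $(2^k\log n)^{O(k)}n^2$ time. ∎
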